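\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\SP}{\mathsf{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\Mark}{\mathrm{Mark}}
\newcommand{\mv}[2]{\langle #1 \to #2 \rangle}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[A short proof of the Pieri formula]
{A short proof of the Pieri-type multiplication formula for quantum Grothendieck polynomials}
\author{Claude}
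\date{Autonomous unpublished manuscript}
\keywords{quantum Grothendieck polynomials, Pieri formula, quantum Bruhat operators,
Yang--Baxter equation. \newline
Mathematics Subject Classification 2020: Primary 05E05, 05E14; Secondary 14M15, 14N15}

\begin{document}

\begin{abstract}
We give a short proof of the Pieri-type multiplication formula for quantum Grothendieck
polynomials, conjectured by Lenart--Maeno and first proved by Naito--Sagaki.
After a reduction by cyclic symmetry, the multiplication operator becomes a linear combination
of inverses of principal submatrices of one explicit matrix, and the Pieri chains appear when
these inverses are expanded as geometric series.
Neither the classical Pieri formula of Lenart--Sottile nor the quantum Monk formula is assumed;
both are recovered.
\end{abstract}

\maketitle

\section{Introduction.}

Quantum Grothendieck polynomials $\FG^Q_w \in \BZ[Q_1,Q_2,\dots][x_1,x_2,\dots]$, $w \in S_\infty$,
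were introduced by Lenart and Maeno \cite{LM}. They deform the Grothendieck polynomials of
Lascoux and Sch\"utzenberger, much as the quantum Schubert polynomials of \cite{FGP} deform
Schubert polynomials. By \cite[Theorem~51]{LNS}, they represent the opposite Schubert classes
in the quantum $K$-theory ring of the flag manifold. Lenart and Maeno proved a Monk-type formula
for them, and conjectured (\cite[Conjecture~6.7]{LM}) that the Pieri formula of
Lenart--Sottile \cite{LS} remains valid when the Bruhat order is replaced by the quantum Bruhat graph.
Naito and Sagaki settled this conjecture in \cite[Theorem~2.13]{NS}.

Our aim is to give a short proof of their theorem. For $k \ge 1$ and $0 \le p \le k$,
put $G^k_p := \FG^Q_{c[k,p]}$, where $c[k,p]$ is the cycle $(k-p+1,\dots,k,k+1)$.
Write $\SP^k(w)$ for the set of $k$-Pieri chains from $w$. Such a chain $\bp$ has a length $\ell(\bp)$,
an endpoint $\ed(\bp)$, a monomial $Q(\bp)$, and a set $\Mark_p(\bp)$ of $p$-markings;
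see Section~\ref{sec:pieri}.

\begin{ithm}[$=$ Theorem~\ref{thm:pieri}] \label{thm:intro}
For all $w \in S_\infty$, $k \ge 1$, and $0 \le p \le k$, we have
\[
\FG^Q_w G^k_p = \sum_{\bp \in \SP^k(w)} (-1)^{\ell(\bp)-p}\,(\#\Mark_p(\bp))\,Q(\bp)\,\FG^Q_{\ed(\bp)}.
\]
\end{ithm}

The proof in \cite{NS} is an induction on $k$, in which terms are matched by eighteen bijections,
with the help of insertion and deletion algorithms. It starts from the quantum Monk formula of \cite{LM},
whose proof in turn uses \cite{LS}. Three recent papers treat the torus-equivariant case.
Two of them, \cite{NNS} and \cite{Sam}, use Theorem~\ref{thm:intro} as an input.
The third, \cite{FGLX}, gives a rule in terms of storm diagrams instead of chains; its proof uses
left Demazure operators, the $K$-theoretic Peterson isomorphism, and a classification of local cases.

The proof given here needs no bijections and no geometry. Apart from the definitions, it uses
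the Monk formula for ordinary Grothendieck polynomials \cite{Len} and the quadratic relations
among quantum Bruhat operators \cite{FK}. Its main point is the following.
Let $U$ be the matrix, with rows and columns indexed by $S_n$, which corresponds to multiplication by
$\prod_{i \le k}(1-x_i)^{-1}$. For a set $Y$, keep only the rows and columns of those permutations
whose first $k$ entries include $Y$, and invert the resulting submatrix.
When $Q_k=0$, multiplication by $G^k_p$ is an explicit linear combination of these inverses.
Expanding the inverses produces the Pieri chains, and a cyclic symmetry restores $Q_k$.

As far as we know, this inversion formula (Proposition~\ref{prop:inv}) is new.
The framework around it is not. The plan of proving an operator identity first, and then
passing to polynomials, comes from the work of Fomin--Gelfand--Postnikov \cite{FGP} and
Postnikov \cite{P1} on quantum cohomology. Our commuting operators are the multiplicative
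Dunkl elements of \cite{KM,LM}, and their products are alcove-path operators in the sense of \cite{LP}.
The generating function $P_k$ below occurs, with other variables, in \cite{FGLX,NNS,Sam}.
The expansion \eqref{eq:AHB} is also the starting point of \cite[\S3]{NNS}, where the equivariant
parameters record the same information as our set $Y$.
The cyclic symmetry is due to Postnikov \cite{P2}, and was applied to Pieri rules in \cite{LiS,Sam}.

Section~\ref{sec:pieri} contains the definitions, the two results that we quote, and the statement
of the theorem. In Section~\ref{sec:main}, we deduce the theorem from three key propositions,
which are then proved in Sections~\ref{sec:inv}, \ref{sec:exp}, and \ref{sec:rot}.
Appendix~\ref{sec:paths} supplies two lemmas on directed paths, and Appendix~\ref{sec:ex} an example.

\section{Pieri formula.} \label{sec:pieri}

\subsection{Basic notation.}

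Put $[n]:=\{1,\dots,n\}$ and $S_\infty:=\bigcup_n S_n$, with identity $e$ and length function $\ell$.
We call $v(a)$ the \emph{entry} of $v$ in \emph{position} $a$. Thus $v\cdot(a,b)$ arises from $v$
by exchanging the entries in positions $a$ and $b$.

\begin{dfn}[\cite{BFP}]
The quantum Bruhat graph $\QBG(S_\infty)$ has vertex set $S_\infty$. For $a<b$, it has an edge
$v \to v\cdot(a,b)$ with label $(a,b)$ whenever $\ell(v\cdot(a,b))-\ell(v)$ equals $1$
(a \emph{Bruhat edge}, of weight $1$) or $1-2(b-a)$ (a \emph{quantum edge}, of weight $Q_aQ_{a+1}\cdots Q_{b-1}$).
The induced subgraph on $S_n$ is denoted by $\QBG(S_n)$.
\end{dfn}

The exchange changes the length by $\pm(1+2\nu)$, where $\nu$ counts the positions $a<c<b$ whose
entry lies between $v(a)$ and $v(b)$. This gives the familiar criteria for a Bruhat edge and
a quantum edge, respectively:
\begin{enumerate}
\item[(B)] $v(a)<v(b)$, and no $a<c<b$ satisfies $v(a)<v(c)<v(b)$;
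\item[(Q)] $v(a)>v(b)$, and every $a<c<b$ satisfies $v(a)>v(c)>v(b)$.
\end{enumerate}

A directed path from $w$ is written as $\bp=(w\,;\,(a_1,b_1),\dots,(a_r,b_r))$; its $s$-th edge is called
\emph{step} $s$. We put $\ell(\bp):=r$, and write $\ed(\bp)$ for the last vertex and $Q(\bp)$ for the product of
the weights of the edges. Step $s$ is \emph{fresh} if $a_s \notin \{a_1,\dots,a_{s-1}\}$.
It is a \emph{descent} if $s<r$, $b_s=b_{s+1}$, and $a_s>a_{s+1}$.
Let $m(\bp)$ be the number of fresh steps, and $d(\bp)$ the number of descents.

\subsection{Quantum Grothendieck polynomials.} \label{subsec:QGP}

The Grothendieck polynomials $\FG_w$, $w \in S_\infty$, form a basis of $\BZ[x]:=\BZ[x_1,x_2,\dots]$,
with $\FG_e=1$. For $0 \le p \le k$, put
\[
F^k_p:=\sum_{I \subset [k],\ \#I=p} \kappa_I \prod_{i \in I}(1-x_i),
\qquad \text{where} \quad \kappa_I:=\prod_{i \in I,\ i+1 \notin I}(1-Q_i).
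\]
For $w \in S_n$, the \emph{quantum Grothendieck polynomial} $\FG^Q_w$ is the unique $\BZ$-linear
combination of the products $F^1_{p_1}F^2_{p_2}\cdots F^{n-1}_{p_{n-1}}$, $0 \le p_j \le j$,
which specializes to $\FG_w$ at $Q_1=Q_2=\dots=0$. It does not depend on $n$.
See \cite[Definitions~3.14 and 3.18, Propositions~3.16 and 3.20]{LM}.

\subsection{Classical Monk formula and quantum Bruhat operators.}

We quote the following two results.

\begin{prop}[{\cite[Theorem~3.1]{Len}}] \label{prop:monk}
For $v \in S_\infty$ and $i \ge 1$, we have $(1-x_i)\FG_v=\sum_{\bm}(-1)^t\FG_{\ed(\bm)}$, where
\[
\bm=(v\,;\,(a_1,i),\dots,(a_s,i),(i,b_1),\dots,(i,b_t))
\]
runs over the paths of Bruhat edges with $s,t \ge 0$, $a_1>\dots>a_s$, and $b_1>\dots>b_t$.
\end{prop}

Let $u$ be an indeterminate, $R:=\BZ[u][\![Q_1,\dots,Q_{n-1}]\!]$, and $V$ the free $R$-module with basis $S_n$.
\emph{Operators act on $V$ from the right}, so products are read from left to right.
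For $1 \le a<b \le n$, the \emph{quantum Bruhat operator} $T_{ab}$ sends $v \in S_n$ to $v\cdot(a,b)$ times the weight
of the edge $v \to v\cdot(a,b)$, and to $0$ if there is no such edge.

\begin{prop}[{\cite[Proposition~12.3]{FK}}] \label{prop:FK}
We have $T_{a,a+1}^2=Q_a$, and $T_{ab}^2=0$ for $b>a+1$. The operators $T_{ab}$ and $T_{cd}$ commute if
$\{a,b\}\cap\{c,d\}=\emptyset$. For $a<b<c$,
\[
T_{ab}T_{bc}=T_{bc}T_{ac}+T_{ac}T_{ab}, \qquad T_{bc}T_{ab}=T_{ac}T_{bc}+T_{ab}T_{ac}.
\]
\end{prop}

For $a<b$, put
\[
h_{ab}:=1+T_{ab}, \qquad h_{ba}:=h_{ab}^{-1}=(1-T_{ab}^2)^{-1}(1-T_{ab}),
\]
where $T_{ab}^2$ is a scalar. These operators satisfy the Yang--Baxter equation (cf.\ \cite{BFP})
\begin{equation} \label{eq:YB}
h_{ab}h_{ac}h_{bc}=h_{bc}h_{ac}h_{ab} \qquad (a<b<c).
\end{equation}
Indeed, the quadratic terms agree by the last two relations of Proposition~\ref{prop:FK},
and both cubic terms equal $T_{ab}T_{bc}T_{ab}-T_{ab}^2T_{ac}$.

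\subsection{Main result: Pieri-type multiplication formula.}

\begin{dfn} \label{dfn:pieri}
A directed path $\bp=(w\,;\,(a_1,b_1),\dots,(a_r,b_r))$ in $\QBG(S_\infty)$ is a \emph{$k$-Pieri chain} if
\begin{enumerate}
\item[(P0)] its labels are distinct, and $a_s \le k<b_s$ for all $s$;
\item[(P1)] $b_1 \ge \dots \ge b_r$;
\item[(P2)] every descent is fresh.
\end{enumerate}
A \emph{$p$-marking} of such a chain is a set $M$ of $p$ steps such that
\begin{enumerate}
\item[(M1)] every step in $M$ is fresh;
\item[(M2)] every descent belongs to $M$;
\item[(M3)] step $t$ belongs to $M$ whenever $b_1=\dots=b_t$ and $a_1>\dots>a_t$.
\end{enumerate}
We write $\SP^k(w)$ for the set of $k$-Pieri chains from $w$, including the empty one,
and $\Mark_p(\bp)$ for the set of $p$-markings of $\bp$.
\end{dfn}

These are the definitions of \cite[\S2.4]{NS}. Indeed, under (P0) and (P1), the relation
$(a_s,b_s)\prec(a_{s+1},b_{s+1})$ used there says exactly that step $s$ is not a descent.

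\begin{rem} \label{rem:finite}
If $w \in S_N$ and $k \le N$, then every $\bp \in \SP^k(w)$ lies in $\QBG(S_{N+1})$.
Otherwise $b_1>N+1$ by (P1), and then $w(a_1)<w(N+1)<w(b_1)$ rules out both (B) and (Q) for step $1$.
\end{rem}

\begin{thm}[{\cite[Theorem~2.13]{NS}}] \label{thm:pieri}
For all $w \in S_\infty$, $k \ge 1$, and $0 \le p \le k$, we have the polynomial identity
\begin{equation} \label{eq:pieri}
\FG^Q_w G^k_p = \sum_{\bp \in \SP^k(w)} (-1)^{\ell(\bp)-p}\,(\#\Mark_p(\bp))\,Q(\bp)\,\FG^Q_{\ed(\bp)}.
\end{equation}
\end{thm}

\section{Proof of Theorem~\ref{thm:pieri}.} \label{sec:main}

\subsection{Outline of the proof.}

We treat all $p$ at once. Put
\[
P_k:=\sum_{p=0}^k u^{k-p}(1-u)^pF^k_p, \qquad
\wt(\bp):=(-1)^{\ell(\bp)-d(\bp)}\,u^{d(\bp)}(1-u)^{m(\bp)-d(\bp)}.
\]
We will prove that
\begin{equation} \label{eq:gen}
\FG^Q_w P_k=\sum_{\bp \in \SP^k(w)} \wt(\bp)\,Q(\bp)\,\FG^Q_{\ed(\bp)}.
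\end{equation}
In Section~\ref{subsec:comm}, we let polynomials act on $V$. The three propositions of
Section~\ref{subsec:key} compute the action of $P_k$. In Section~\ref{subsec:finish},
we convert the result into \eqref{eq:gen}, and obtain \eqref{eq:pieri} by comparing coefficients.

\subsection{Commuting operators.} \label{subsec:comm}

Let $\alpha$ and $\beta$ be words listing the same subset of $[n]$ without repetition.
Transform $\alpha$ into $\beta$ by swapping adjacent letters, record $h_{ab}$ for each swap $ab \to ba$,
and let $\mv{\alpha}{\beta}$ be the product of the recorded operators.
It does not depend on the swaps chosen, because the Coxeter relations of the symmetric group
correspond to $h_{ab}h_{ba}=1$, to the commutativity for disjoint pairs, and to \eqref{eq:YB}. Hence
\[
\mv{\alpha}{\beta}\mv{\beta}{\gamma}=\mv{\alpha}{\gamma},
\]
and a common prefix or suffix of $\alpha$ and $\beta$ may be deleted from $\mv{\alpha}{\beta}$.
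Inside a word, a set stands for the list of its elements in increasing order.

For $I \subset [n]$, choose words $\alpha$ and $\beta$ listing $I$ and $[n]\setminus I$, and put
\[
X_I:=\mv{[n]}{\alpha\beta}\mv{\beta\alpha}{[n]}.
\]
Replacing $\alpha$ by $\alpha'$ inserts $\mv{\alpha}{\alpha'}\mv{\alpha'}{\alpha}=1$ between the two factors,
and likewise for $\beta$. So $X_I$ depends only on $I$. If $[n]=I \sqcup J \sqcup C$, it follows that
\[
X_IX_J=\mv{[n]}{IJC}\mv{JCI}{[n]}\cdot\mv{[n]}{JCI}\mv{CIJ}{[n]}=X_{I \cup J}.
\]
In particular, the operators
\begin{equation} \label{eq:Xi}
X_{\{i\}}=h_{i-1,i}\cdots h_{2i}h_{1i}\cdot h_{in}^{-1}h_{i,n-1}^{-1}\cdots h_{i,i+1}^{-1}
\end{equation}
commute. Let $\Theta$ be the $R$-algebra homomorphism from $R[x_1,\dots,x_n]$ to the operators on $V$
given by $\Theta(1-x_i)=X_{\{i\}}$.

Let $1 \le k<n$ and $K:=[n]\setminus[k]$. \emph{From now on, $I$ and $J$ denote complementary subsets of $[k]$.}
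Taking $\alpha=I$ and $\beta=JK$, we get $X_I=A_IH_IB_I$, where
\[
A_I:=\mv{[k]}{IJ}, \qquad H_I:=\mv{KI}{IK}, \qquad B_I:=\mv{JI}{[k]}.
\]
Therefore,
\begin{equation} \label{eq:AHB}
\Theta(P_k)=\sum_{J \subset [k]} u^{\#J}(1-u)^{k-\#J}\,\kappa_I\,A_IH_IB_I.
\end{equation}

\subsection{Three key propositions.} \label{subsec:key}

Conditions (P0)--(P2) and $\wt(\bp)$ depend only on the labels of $\bp$. So we can define
\[
\CP_k:=\sum \wt(\bp)\,T_{a_1b_1}\cdots T_{a_rb_r},
\]
where the sum is over the sequences of labels which satisfy (P0)--(P2) and $b_s \le n$ for all $s$.
Thus $w\CP_k$ is the sum of $\wt(\bp)Q(\bp)\ed(\bp)$ over the $k$-Pieri chains from $w$ in $\QBG(S_n)$. Also, put
\[
U:=\mv{[k]K}{K[k]}=U_{k+1}U_{k+2}\cdots U_n, \qquad \text{where} \quad U_b:=h_{kb}\cdots h_{2b}h_{1b}.
\]
For $Y \subset [n]$ with $\#Y \le k$, let $V_Y \subset V$ be spanned by the $v \in S_n$ with $Y \subset v([k])$,
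and let $\pi_Y$ be the projection onto $V_Y$ which kills the other permutations.

Suppose that we set $Q_k=0$. Then, for $a \le k<b$, the operator $T_{ab}$ only follows Bruhat edges, and so raises length.
Hence $\pi_YU\pi_Y$ is unitriangular on $V_Y$. We denote by $\Psi_Y$ its inverse on $V_Y$,
extended by zero on the kernel of $\pi_Y$, and put
\[
\Psi:=\sum_{Y \subset [n],\ \#Y \le k} u^{\#Y}(1-u)^{k-\#Y}\,\Psi_Y.
\]

\begin{prop}[proved in Section~\ref{sec:inv}] \label{prop:inv}
At $Q_k=0$, we have $\Theta(P_k)=\Psi$.
\end{prop}

\begin{prop}[proved in Section~\ref{sec:exp}] \label{prop:exp}
At $Q_k=0$, we have $\Psi=\CP_k$.
\end{prop}

\begin{prop}[proved in Section~\ref{sec:rot}] \label{prop:rot}
If $\Theta(P_k)-\CP_k$ vanishes at $Q_k=0$, then it vanishes identically.
\end{prop}

Together, they show that
\begin{equation} \label{eq:op}
\Theta(P_k)=\CP_k \qquad \text{for all $1 \le k<n$}.
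\end{equation}

\subsection{Finishing the proof of Theorem~\ref{thm:pieri}.} \label{subsec:finish}

\begin{lem} \label{lem:transfer} \mbox{}
\begin{enumerate}
\item We have $e\,\Theta(\FG^Q_v)=v$ for all $v \in S_n$.
\item If a polynomial $f \in \BZ[u,Q,x]$ satisfies $e\,\Theta(f)=0$ for all large $n$, then $f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_n$ be the $\BZ[u]$-linear map on $\BZ[u,x]$ which sends $\FG_v$ to $v$ if $v \in S_n$, and to $0$ otherwise.
A Bruhat edge ending in $S_n$ also starts in $S_n$. So Proposition~\ref{prop:monk} and \eqref{eq:Xi} give
$\phi_n((1-x_i)g)=\phi_n(g)X_{\{i\}}|_{Q=0}$ for $i \le n$, and hence
\begin{equation} \label{eq:classical}
e\,\Theta(g)|_{Q=0}=\phi_n(g) \qquad \text{for $g \in \BZ[u,x_1,\dots,x_n]$}.
\end{equation}

(1) Let $1 \le j<n$ and $v' \in S_j$. A $j$-Pieri chain from $v'$ lies in $\QBG(S_{j+1})$ by Remark~\ref{rem:finite}.
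Since $v'(j+1)=j+1$, it has no quantum edge, by Lemma~\ref{lem:nowrap}.
The polynomials $u^{j-p}(1-u)^p$ are linearly independent, so \eqref{eq:op} shows that each
$v'\Theta(F^j_p)$ lies in the $\BZ$-span of $S_{j+1}$.
Applying this for $j=1,\dots,n-1$ in turn, we see that $e\,\Theta(F^1_{p_1}\cdots F^{n-1}_{p_{n-1}})$
does not involve $Q$. Hence neither does $e\,\Theta(\FG^Q_v)$, and by \eqref{eq:classical} it equals $\phi_n(\FG_v)=v$.

(2) Suppose that $f \ne 0$. Write $f=\sum_\xi Q^\xi f_\xi$ with $f_\xi \in \BZ[u,x]$, and take a monomial $Q^\xi$
of least degree with $f_\xi \ne 0$. By \eqref{eq:classical}, its coefficient in $e\,\Theta(f)$ is $\phi_n(f_\xi)$,
which is nonzero for large $n$.
\end{proof}

Let $f$ be the difference of the two sides of \eqref{eq:gen}. For large $n$, Remark~\ref{rem:finite},
Lemma~\ref{lem:transfer}\,(1), and \eqref{eq:op} give $e\,\Theta(f)=w\,\Theta(P_k)-w\CP_k=0$.
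So \eqref{eq:gen} follows from Lemma~\ref{lem:transfer}\,(2).

Next, take $w=e$. As in the proof of Lemma~\ref{lem:transfer}\,(1), a $k$-Pieri chain from $e$ consists of Bruhat edges
with labels $(a,k+1)$. By (B), the only such edge leaving $c[k,p]$ has $a=k-p$ and ends at $c[k,p+1]$
(there is none if $p=k$). So the nonempty chains from $e=c[k,0]$ are
$(e\,;\,(k,k+1),\dots,(k-p+1,k+1))$, $1 \le p \le k$, and \eqref{eq:gen} becomes
\[
P_k=1-(1-u)\sum_{p=1}^k u^{p-1}G^k_p.
\]
We substitute this into \eqref{eq:gen} for an arbitrary $w$, cancel the term of the empty chain, and divide by $u-1$:
\begin{equation} \label{eq:last}
\sum_{p=1}^k u^{p-1}\,\FG^Q_wG^k_p
=\sum_{\bp \in \SP^k(w),\ \ell(\bp)>0}
(-1)^{\ell(\bp)-1}(-u)^{d(\bp)}(1-u)^{m(\bp)-d(\bp)-1}\,Q(\bp)\,\FG^Q_{\ed(\bp)}.
\end{equation}

It remains to count markings, as in \cite[Corollary~1.16]{LS}. Let $\bp$ be nonempty.
Conditions (M2) and (M3) force exactly $d(\bp)+1$ steps into $M$, namely the descents and
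the largest $t$ occurring in (M3). All of these are fresh. By (M1), the rest of $M$ is an arbitrary subset of
the other $m(\bp)-d(\bp)-1$ fresh steps. Thus
\[
\sum_{p \ge 1}(\#\Mark_p(\bp))(-u)^{p-1}=(-u)^{d(\bp)}(1-u)^{m(\bp)-d(\bp)-1}.
\]
The empty chain has just one marking, with $p=0$, and no other chain has a $0$-marking.
So \eqref{eq:pieri} is trivial for $p=0$, and for $p \ge 1$ it is the coefficient of $u^{p-1}$ in \eqref{eq:last}. \qed

\begin{rem}
At $Q=0$, Theorem~\ref{thm:pieri} is \cite[Theorem~1.12]{LS}. Also, the argument for \eqref{eq:gen},
with $(1-Q_i)(1-x_i)$ and \eqref{eq:Xi} in place of $P_k$ and \eqref{eq:op}, gives the quantum Monk formula
\cite[Theorem~6.1]{LM}.
\end{rem}

\section{Proof of Proposition~\ref{prop:inv}.} \label{sec:inv}

In this section, $Q_k=0$. Fix $Y$, write $\pi:=\pi_Y$, and let $J$ run over the subsets of $[k]$ with $\#J=\#Y$.
Let $\varepsilon_J=\varepsilon_{J,Y}$ be the projection which fixes $v \in S_n$ if $v(J)=Y$, and kills it otherwise.
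Then $\pi=\sum_J\varepsilon_J$. Note that $h_{ab}$ commutes with $\varepsilon_J$ if $a$ and $b$ are both in $J$
or both outside $J$, and that it commutes with $\pi$ if $a,b \le k$.

\begin{lem} \label{lem:rect}
If $L \subset [n]$ is disjoint from $J$, then
\[
\varepsilon_J\mv{JL}{LJ}\varepsilon_J=\prod_{l \in L,\ l+1 \in J}(1-Q_l)^{-1}\cdot\varepsilon_J.
\]
\end{lem}

\begin{proof}
We have $\mv{JL}{LJ}=\prod_{l \in L}\prod_{j \in J}h_{jl}$, with $l$ increasing and $j$ decreasing.
Expand this product into monomials in the $T$'s. The empty monomial has the stated coefficient.
Apply any other monomial to a permutation $v$ with $v(J)=Y$, and let $l$ be the least element of $L$ occurring in it.
The factors involving $l$ come first, and exchange position $l$ with distinct positions in $J$.
So they leave an element of $Y$ in position $l$. No later factor moves it, and hence $\varepsilon_J$ kills the result.
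\end{proof}

\begin{lem} \label{lem:unity}
We have $\sum_J \kappa_I\,A_I\,\varepsilon_J\,B_I=\pi$.
\end{lem}

\begin{proof}
The operators $A:=\sum_J A_I\varepsilon_J$ and $B:=\sum_J\kappa_I\varepsilon_JB_I$ preserve $V_Y$ and vanish on the
kernel of $\pi$, and the assertion is that $AB=1$ on $V_Y$. Since $V_Y$ is free of finite rank over a commutative ring,
it is enough to show that $BA=1$ on $V_Y$. As $B_IA_{I'}=\mv{JI}{I'J'}$, where $I':=[k]\setminus J'$, this amounts to
\[
\kappa_I\,\varepsilon_J\mv{JI}{I'J'}\varepsilon_{J'}=\delta_{J,J'}\,\varepsilon_J.
\]
For $J=J'$, this is Lemma~\ref{lem:rect} with $L=I$, because $Q_k=0$.

For $J \ne J'$, choose $j \in J \cap I'$. Transform $JI$ into $I'J'$ in three stages: move $j$ to the front,
rearrange the other letters, and move $j$ to its place in $I'$. This gives $\mv{JI}{I'J'}=E_1E_2E_3$,
where $E_1$ involves only positions in $J$, $E_2$ does not involve $j$, and $E_3$ involves only positions in $I'$.
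Hence $\varepsilon_JE_1E_2E_3\varepsilon_{J'}=E_1\varepsilon_JE_2\varepsilon_{J'}E_3$.
This is zero, since $\varepsilon_J$ requires the entry in position $j$ to lie in $Y$,
while $\varepsilon_{J'}$ requires it not to.
\end{proof}

Now put
\[
\Phi_Y:=\sum_J\kappa_I\,A_I\,\varepsilon_{J}\,H_IB_I.
\]
Since $H_I$ commutes with $\varepsilon_J$, we have $\Phi_Y=\pi\Phi_Y\pi$. Observe that
\[
H_IB_IU=\mv{JKI}{K[k]}=\mv{JK}{KJ}\,B_I.
\]
Moreover, $\varepsilon_J\mv{JK}{KJ}\pi=\varepsilon_J\mv{JK}{KJ}\varepsilon_J=\varepsilon_J$.
Here the first equality holds because the positions in $I$ are not touched, and the second is
Lemma~\ref{lem:rect} with $L=K$. By Lemma~\ref{lem:unity}, we conclude that
\[
\Phi_Y\cdot\pi U\pi=\sum_J\kappa_I\,A_I\,\varepsilon_J\mv{JK}{KJ}\pi\,B_I
=\sum_J\kappa_I\,A_I\,\varepsilon_J\,B_I=\pi.
\]
Thus $\Phi_Y=\Psi_Y$. Multiply by $u^{\#Y}(1-u)^{k-\#Y}$, and sum over $Y$.
For each fixed $J$, the projections $\varepsilon_{J,Y}$ with $\#Y=\#J$ add up to $1$.
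So $\Psi$ equals the right-hand side of \eqref{eq:AHB}. \qed

\section{Proof of Proposition~\ref{prop:exp}.} \label{sec:exp}

Again $Q_k=0$. Fix $w \in S_n$, and let $Y \subset w([k])$; for all other $Y$, we have $w\Psi_Y=0$.
Let $\Gamma$ be the set of paths of Bruhat edges from $w$ in $\QBG(S_n)$ which satisfy (P0) and (P1).
For $\bp \in \Gamma$, let $y_s$ be the entry which step $s$ moves from position $a_s$ to position $b_s$.
We say that step $s$ is \emph{$Y$-good} if
\[
y_s \in Y \iff \text{step $s$ is a descent}.
\]

\begin{lem} \label{lem:series}
We have $w\Psi_Y=\sum(-1)^{\ell(\bp)-d(\bp)}\ed(\bp)$, summed over the $\bp \in \Gamma$ all of whose steps are $Y$-good.
\end{lem}

\begin{proof}
Write $\pi:=\pi_Y$. A permutation lies in $V_Y$ if and only if no position $b \in K$ holds an element of $Y$,
and $U_b$ is the only factor of $U$ that touches position $b$. Hence $\pi U\pi=(\pi U_{k+1}\pi)\cdots(\pi U_n\pi)$.
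The operator $N_b:=\pi(U_b-1)\pi$ raises length, so on $V_Y$ we have
\[
\Psi_Y=\Bigl(\sum_{j \ge 0}(-N_n)^j\Bigr)\cdots\Bigl(\sum_{j \ge 0}(-N_{k+1})^j\Bigr).
\]
The operator $N_b$ appends to a path a nonempty \emph{run} of Bruhat edges $(a,b)$, with $a \le k$ strictly decreasing,
whose last step $s$ has $y_s \notin Y$. Every path obtained in this way satisfies (P1).
It also satisfies (P0): the entry in position $b$ keeps decreasing, so after a step $(a,b)$ it stays smaller
than the entry in position $a$, and this label cannot recur.

Thus the coefficient of a path $\bp \in \Gamma$ is the sum of $(-1)^{\#\text{runs}}$ over the ways of cutting it into runs.
This sum factors over the steps. A step $s$ which is not a descent must end a run;
its factor is $-1$ if $y_s \notin Y$, and $0$ otherwise. A descent $s$ need not end a run, but may do so if $y_s \notin Y$;
its factor is $1$ if $y_s \in Y$, and $1-1=0$ otherwise.
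\end{proof}

\begin{lem} \label{lem:good}
All steps of $\bp \in \Gamma$ are $Y$-good if and only if $\bp$ satisfies {\rm (P2)} and all its fresh steps are $Y$-good.
\end{lem}

\begin{proof}
Let $t$ be a step which is not fresh. Assume that all earlier steps are $Y$-good, and that all earlier descents are fresh.
We claim that $y_t \notin Y$. Granting this, step $t$ is $Y$-good if and only if it is not a descent,
and both implications follow by induction along $\bp$.

Let $s<t$ be maximal with $a_s=a_t$. Then $y_t$ is the entry which step $s$ took from position $b_s$.
If $s$ is the first step involving $b_s$, then $y_t=w(b_s) \notin Y$. Otherwise, $y_t=y_{s-1}$.
The first $t$ steps form a $k$-Pieri chain and $a_t=a_s$, so Lemma~\ref{lem:guard} shows that step $s-1$ is not a descent.
As this step is $Y$-good, we get $y_{s-1} \notin Y$.
\end{proof}

By these lemmas, only $k$-Pieri chains $\bp \in \Gamma$ contribute to $w\Psi$. For a fresh step $s$, we have $y_s=w(a_s)$.
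So $\bp$ contributes to $w\Psi_Y$ exactly when $Y$ contains $d(\bp)$ specified elements of $w([k])$ and
omits $m(\bp)-d(\bp)$ others; the remaining $k-m(\bp)$ elements are unconstrained.
The sum of $u^{\#Y}(1-u)^{k-\#Y}$ over these $Y$ is $u^{d(\bp)}(1-u)^{m(\bp)-d(\bp)}$.
Hence $\bp$ contributes $\wt(\bp)\ed(\bp)$ to $w\Psi$. Since a $k$-Pieri chain with a quantum edge has
$Q(\bp)=0$ at $Q_k=0$, we obtain $w\Psi=w\CP_k$. \qed

\section{Proof of Proposition~\ref{prop:rot}.} \label{sec:rot}

Put $D:=\Theta(P_k)-\CP_k$. First, let $v \in S_n$ satisfy $v(k+1)=n$.
We show that $vD$ does not involve $Q_k$, so that $vD=0$ by the hypothesis.
For $v\CP_k$, this follows from Lemma~\ref{lem:nowrap}. For $v\,\Theta(P_k)$, we use \eqref{eq:AHB}.
The operators $A_I$ and $B_I$ neither involve $Q_k$ nor touch position $k+1$. Also,
\[
\kappa_IH_I=(\kappa_I|_{Q_k=0})\prod_{b \in K}\prod_{a \in I}(1-T_{ab}),
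\]
with $b$ decreasing and $a$ increasing: if $k \in I$, then the factor $1-Q_k$ of $\kappa_I$ cancels the
denominator of $h_{k,k+1}^{-1}$. Each monomial in this product satisfies (P0) and (P1).
So, by Lemma~\ref{lem:nowrap} again, it follows no quantum edge when applied to $vA_I$.

Next, let $\omega \in S_n$ be the cycle $i \mapsto i+1 \pmod n$, and put $q_i:=Q_iQ_{i+1}\cdots Q_{n-1}$, with $q_n:=1$.
Define an injective operator $\Omega$ on $V$ by
\[
v\,\Omega:=q_{v^{-1}(n)}\,\omega v \qquad (v \in S_n).
\]
We check that $\Omega$ commutes with every $T_{ab}$. By (B) and (Q), an edge with label $(a,b)$ leaves $v$ if and only if,
counting upward modulo $n$ from $v(a)$ to $v(b)$, one meets no $v(c)$ with $a<c<b$.
So such an edge leaves both $v$ and $\omega v$, or neither. Suppose that both edges exist.
If $n \notin \{v(a),v(b)\}$, then they have the same weight, and the entry $n$ does not move.
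If $v(a)=n$, then their weights are $q_a/q_b$ and $1$; if $v(b)=n$, they are $1$ and $q_a/q_b$.
In the last two cases, $vT_{ab}\Omega$ and $v\,\Omega T_{ab}$ both equal $q_a\,\omega v\cdot(a,b)$.

Hence $\Omega$ commutes with $D$. Given any $v \in S_n$, choose $j \ge 0$ with $(\omega^jv)(k+1)=n$.
Then $vD\,\Omega^j=v\,\Omega^jD=0$, and so $vD=0$. \qed

\appendix

\section{Two lemmas on directed paths.} \label{sec:paths}

Both proofs use only (B), (Q), and Definition~\ref{dfn:pieri}.
The first lemma is needed in Sections~\ref{subsec:finish} and \ref{sec:rot}.

\begin{lem} \label{lem:nowrap}
Let $v \in S_n$ with $v(k+1)=n$. A directed path from $v$ in $\QBG(S_n)$ which satisfies {\rm (P0)} and {\rm (P1)}
has no quantum edge.
\end{lem}

\begin{proof}
The steps $(a,b)$ with $b>k+1$ come first. During these steps, position $k+1$ holds $n$, so (Q) fails.
Suppose that the first quantum edge has label $(a,k+1)$, and let $(i_1,k+1),\dots,(i_s,k+1)$ be the earlier steps
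involving $k+1$. They are Bruhat edges, so the successive entries in position $k+1$ are $n=z_0>z_1>\dots>z_s$.
By (P0), these steps do not move the entry $z$ in position $a$. By (Q), we have $z>z_s$, and hence $z_{j-1}>z>z_j$ for some $j$.
Now (B) for the step $(i_j,k+1)$ gives $a<i_j$. But from that step on, position $i_j$ holds $z_{j-1}>z$,
which contradicts (Q) for $(a,k+1)$.
\end{proof}

The second lemma, needed for Lemma~\ref{lem:good}, is a special case of \cite[Lemma~2.9]{LS}
(see also \cite[Lemma~A.1]{NS}). We give a direct proof.

\begin{lem} \label{lem:guard}
Let $\bp$ be a $k$-Pieri chain consisting of Bruhat edges. If step $s$ is a descent, then $a_t \ne a_{s+1}$ for all $t>s+1$.
\end{lem}

\begin{proof}
Put $i:=a_{s+1}$, and let $y$ be the entry which steps $s$ and $s+1$ carry from position $a_s$ to position $i$.
Let $v$ be a vertex of $\bp$ reached after at least $s+1$ steps, and suppose that $\bp$ leaves it by a step $(a,b)$.
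Call a position $j>i$ a \emph{guard} at $v$ if $j$ is the first component of an earlier label, $v(j)>v(i)=y$, and
\[
\text{no position $c$ with $j<c \le b$ has its entry in $Z:=\{y,y+1,\dots,v(j)-1\}$}.
\]
If $\bp$ continues after step $s+1$, then $a_s$ is a guard at that point. This follows from (B) for step $s$,
together with the fact that position $b_s$ now holds an entry smaller than $y$.
So it suffices to show that, if $j$ is a guard at $v$, then the next one or two steps avoid position $i$,
and either finish $\bp$ or lead to a vertex with a guard.

\smallskip
\noindent{\bf Case 1: $a \ne j$.}
We have $v(b) \notin Z$, and also $v(a) \notin Z$ if $a>j$. If $a<j$ and $v(a) \in Z$, then $v(b)>v(a)$ forces
$v(a)<v(j)<v(b)$, contrary to (B). Hence both exchanged entries lie outside $Z$. So $a \ne i$, and $j$ remains a guard.

\smallskip
\noindent{\bf Case 2: $a=j$.}
By (B) and the definition of a guard, no $j<c<b$ satisfies $y \le v(c)<v(b)$.
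So $j$ remains a guard, unless the following label has the form $(j',b)$.
In that event $j'>j$ by (P2), because the step $(j,b)$ is not fresh.
The two steps put $v(j)$ in position $j'$ and $v(j') \notin Z$ in position $b$, and leave the positions between
$j'$ and $b$ unchanged. Hence $j'$ is a guard after them.
\end{proof}

\section{An example.} \label{sec:ex}

Let $n=4$, $k=2$, and $w=1243$ in one-line notation. Since $w(3)=4$, no quantum edge occurs.
The table lists the nine paths in the set $\Gamma$ of Section~\ref{sec:exp}, their entries $y_s$ (underlined at descents),
and the sets $Y \subset \{1,2\}$ for which all steps are $Y$-good.
\[
\begin{array}{l|l|l|c|c}
\text{labels} & y_1,y_2,\dots & Y & \wt(\bp) & \ed(\bp) \\ \hline\hline
\text{none} & & \text{all} & 1 & 1243 \\
(2,3) & 2 & \emptyset,\ \{1\} & -(1-u) & 1423 \\
(2,3),(1,3) & \underline{2},1 & \{2\} & -u(1-u) & 2413 \\
(2,4) & 2 & \emptyset,\ \{1\} & -(1-u) & 1342 \\
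(2,4),(2,3) & 2,3 & \emptyset,\ \{1\} & 1-u & 1432 \\
(2,4),(2,3),(1,3) & 2,\underline{3},1 & \text{none} & & 3412 \\
(2,4),(1,4) & \underline{2},1 & \{2\} & -u(1-u) & 2341 \\
(2,4),(1,4),(2,3) & \underline{2},1,3 & \{2\} & u(1-u) & 2431 \\
(2,4),(1,4),(2,3),(1,3) & \underline{2},1,\underline{3},2 & \text{none} & & 3421
\end{array}
\]
The two paths admitting no $Y$ are exactly those which violate (P2).
No edge with label $(1,5)$ or $(2,5)$ leaves $w$, so the other seven make up $\SP^2(w)$. From \eqref{eq:last}, we get
\[
\FG^Q_{1243}G^2_1=\FG^Q_{1423}+\FG^Q_{1342}-\FG^Q_{1432}, \qquad
\FG^Q_{1243}G^2_2=\FG^Q_{2413}+\FG^Q_{2341}-\FG^Q_{2431}.
\]

\end{document}
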